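\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\load}{\mathsf{load}}

\begin{document}
\title{On Load Balancing with Subadditive Loads on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study load balancing when the load of machine $i$ is an arbitrary monotone subadditive function $f_i$ of its set of jobs. The objective is the makespan, or any other symmetric monotone norm of the loads. Constant approximations are known for additive loads. When the $f_i$ come from symmetric norms, Deng, Li and Rabani gave an $O(\log n)$ approximation, and Ayyadevara, Bansal and Prabhu ruled out a constant in general, even for makespan.

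We identify a property of the loads that governs the approximation ratio. Suppose that any $K$ disjoint sets, each of load at least $t$, together have load at least $2t$. We round the configuration LP with a loss of $O(\log K)$, independent of the numbers of jobs and machines. This is an $O(\log K)$ approximation whenever the knapsack problem on one machine has a constant approximation. In particular, it gives an $O(1)$ approximation for every symmetric inner norm of finite cotype and every symmetric outer norm. The bound is tight, and if job sizes are vectors it is tight for each inner norm separately. We also determine exactly which ordered norms allow an $O(1)$ approximation for makespan, assuming $\mathsf{P}\ne\mathsf{NP}$.
\end{abstract}

\section{Introduction}
We ask which notions of machine load allow a constant approximation for load balancing on unrelated machines. In the classical model, job $j\in[n]$ has size $p_{ij}$ on machine $i\in[m]$, and a machine's load is the total size of its jobs. Lenstra, Shmoys and Tardos \cite{LST90} showed how to approximate the makespan within a factor of $2$. Chakrabarty and Swamy \cite{CS19} proved that a constant is still possible when the maximum load is replaced by any symmetric monotone norm $\phi$ of the load vector, and the ratio now stands at $2+\epsilon$ \cite{IS21}. Here a norm is \emph{monotone} if $\phi(u)\le\phi(v)$ whenever $|u|\le|v|$ coordinatewise, and \emph{symmetric} if it is invariant under permuting coordinates. We call $\phi$ the \emph{outer norm}; it is always symmetric and monotone.

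\medskip
{\bf Inner norms.}
Much less is known once the loads stop being additive. In the generalized load balancing (GLB) problem of Deng, Li and Rabani \cite{DLR23}, the load of machine $i$ is a symmetric monotone \emph{inner norm} $\psi_i$ of the vector of sizes of its jobs. They gave an $O(\log n)$ approximation. This is the best possible in general, as GLB contains Set Cover. For the generalized makespan problem (GMP), where $\phi=\ell_\infty$, they obtained a constant for top-$k$ inner norms. Ayyadevara, Bansal and Prabhu \cite{ABP23} then showed that GMP is $\Omega(\log^\delta n)$ hard in general, using a sum of top-$k$ norms at widely separated scales.

These results leave open where the boundary lies. The constant approximations for makespan that we know of replace a bound on the load by linear constraints. This covers top-$k$ norms, and also the maximum of $d$ additive loads, where the ratio is $O(\log d/\log\log d)$ \cite{HS19}. But consider a load as simple as $\sum_r\sqrt{|S\cap J_r|}$, where $J_1,J_2,\dots$ are job classes, or the symmetric norm that gives the $k$-th largest job the weight $1/\sqrt{k}$. For these we are not aware of any earlier guarantee that is independent of $n$.

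\medskip
{\bf Subadditive loads.}
We work in a model that includes all of these. Let $J$ be the set of jobs. Machine $i$ has a set $J_i\subseteq J$ of allowed jobs and a \emph{load function} $f_i:2^{J_i}\to\R_{\ge0}$. We assume that $f_i(\emptyset)=0$, that $f_i$ is monotone, and that $f_i(S\cup T)\le f_i(S)+f_i(T)$. We seek a partition of $J$ into sets $S_i\subseteq J_i$ that minimizes $\phi(\load)$, where $\load=(f_1(S_1),\dots,f_m(S_m))$. A special case is that of \emph{vector sizes}, where $p_{ij}\in\R^d_{\ge0}$ and $f_i(S)=\psi(\sum_{j\in S}p_{ij})$ for a monotone norm $\psi$.

We can evaluate $\phi$ and the $f_i$, but this alone does not give good approximations, even for submodular loads \cite{SF11}. So we also assume that the problem on one machine can be solved approximately. A \emph{$\gamma$-oracle} for $f$ takes prices $z\in\R^J_{\ge0}$ and a budget $t$. It returns a set $S$ with $f(S)\le\gamma t$ and with $z(S)\ge z(C)/\gamma$ for every $C$ satisfying $f(C)\le t$. Here and below, $z(S)=\sum_{j\in S}z_j$.

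\subsection{Our Results}
Our bounds are stated in terms of the following parameter.

\begin{definition}
For an integer $K\ge2$, a load function $f$ is \emph{$K$-exhaustive} if
\[
f(S_1\cup\dots\cup S_K)\ \ge\ 2\min_a f(S_a)\qquad\text{for all pairwise disjoint } S_1,\dots,S_K.
\]
For a monotone norm $\psi$, let $K(\psi)$ be the least $K\ge2$ such that any $K$ nonnegative vectors of norm at least $1$ have a sum of norm at least $2$.
\end{definition}

Additive loads are $2$-exhaustive. Every load function is $(n+1)$-exhaustive, since one of any $n+1$ disjoint sets is empty, so we may assume $K\le n+1$. Loads defined by a norm $\psi$, with scalar or vector sizes, are $K(\psi)$-exhaustive. The name comes from uniformly exhaustive submeasures \cite{KR83}. Our main result is that this parameter alone bounds the cost of having many machines.

\begin{theorem}\label{thm:main}
Suppose that every $f_i$ is $K$-exhaustive. Then, for every outer norm, the configuration LP has integrality gap $O(\log K)$. Given $\gamma$-oracles for the $f_i$, there is a deterministic polynomial-time $O(\gamma^2\log K)$ approximation.
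\end{theorem}

Up to constant factors, the case $K=2$ is the theorem of \cite{LST90,CS19}, and the case $K=n+1$ gives that of \cite{DLR23}. Note that the $f_i$ need not be symmetric, submodular, or defined by a norm. We next list some cases in which the oracle runs in polynomial time. A norm has \emph{cotype $q$ with constant $\kappa\geq1$} if $\mathbb{E}\,\psi(\sum_a\pm u_a)\ge\kappa^{-1}(\sum_a\psi(u_a)^q)^{1/q}$ for all vectors $u_a$, where the signs are independent and uniform.

\begin{corollary}\label{cor:apps}
For every outer norm, the following ratios can be achieved in polynomial time.
\begin{enumerate}
\item[(i)] $O(q\log 2\kappa)$ for GLB with symmetric inner norms of cotype $q$ with constant $\kappa$.
\item[(ii)] $O(q)$ for batch costs $f_i(S)=\sum_r(\sum_{j\in S\cap J_r}p_{ij})^{1/q}$, where $q\ge1$ and the classes $J_r$ are disjoint.
\item[(iii)] $O(\log 2B)$ for additive loads plus a setup time for each class used, if the classes are disjoint and have at most $B$ jobs each.
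\item[(iv)] $O(\log K(\psi))$ for vector sizes and any fixed monotone norm $\psi$ on $\R^d$. Here $K(\psi)\le 2d$.
\end{enumerate}
\end{corollary}

For makespan with setup times, the known general bound is $O(\log n+\log m)$ \cite{JMM19}. Our second result shows that $K$ is the right parameter.

\begin{theorem}\label{thm:hard}
There are universal constants $c,K_0>0$ such that the following are $\mathsf{NP}$-hard.
\begin{enumerate}
\item[(i)] For every monotone norm $\psi$ with $K(\psi)\ge K_0$: approximating the problem with vector sizes, inner norm $\psi$ and outer norm $\ell_1$ within $c\log K(\psi)$.
\item[(ii)] For every $K\ge K_0$: approximating the makespan for $K$-exhaustive batch costs within $c\log K$.
\item[(iii)] For every $\rho$, and every monotone norm $\psi$ with $K(\psi)$ large enough in terms of $\rho$: approximating the makespan with vector sizes and inner norm $\psi$ within $\rho$.
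\end{enumerate}
\end{theorem}

So with vector sizes and general outer norms, the best possible ratio is $\Theta(\log K(\psi))$ for \emph{every} fixed inner norm $\psi$, with universal implied constants. For makespan, the norms in a family share a common constant ratio if and only if $K(\psi)$ is bounded on the family. Both statements assume $\mathsf{P}\ne\mathsf{NP}$.

Finally, we return to GMP with scalar sizes. Fix efficiently computable rational weights $\lambda_1\ge\lambda_2\ge\dots\ge0$ with $\lambda_1>0$, and let $W(k)=\lambda_1+\dots+\lambda_k$. The \emph{ordered norm} with these weights multiplies the $k$-th largest entry by $\lambda_k$ and adds up the results. The nonzero nonnegative combinations of top-$k$ norms, such as the one used in \cite{ABP23}, are of this form.

\begin{theorem}\label{thm:ordered}
GMP with this inner norm has an $O(1)$ approximation if $W$ is bounded, or if there is an integer $R$ such that $W(Rk)\ge2W(k)$ for all $k\ge1$. Otherwise it is $\mathsf{NP}$-hard to approximate within every constant.
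\end{theorem}

For example, the weights $\lambda_k=k^{-a}$ with $a\geq0$ allow a constant approximation for every $a\neq1$, while $a=1$ does not.

\medskip
{\bf Remark.}
If $f^q$ is superadditive on disjoint sets, then $f$ is $\lceil2^q\rceil$-exhaustive. So the integrality gap is $O(q)$ for the $q$-supermodular norms of \cite{KMS24}, and for the Schatten-$q$ norm of a sum of positive semidefinite matrices, in any dimension. We make no claim about oracles in these cases.

\medskip
{\bf Remark.}
For makespan with scalar sizes, a bound on $K$ is sufficient but not necessary, as top-$k$ norms show. In that setting our classification is complete only for the ordered norms of Theorem~\ref{thm:ordered}. We have not tried to optimize any constants.

\section{Preliminaries}

\subsection{Exhaustive Load Functions}
Applying the definition repeatedly shows that $K^r$ disjoint sets of load at least $t$ have a union of load at least $2^rt$. So a set cannot contain many disjoint subsets that are nearly as expensive as itself. We need the same conclusion for subsets that overlap a little. The next lemma is a quantitative form of the argument of Kalton and Roberts \cite{KR83} (see also \cite[\S392]{Fre02}), and we include the proof for completeness. Throughout, let
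\[
L=36K^{12}.
\]

\begin{lemma}\label{lem:KR}
Let $f$ be $K$-exhaustive. Let $S_1,\dots,S_N\subseteq C$, not necessarily distinct, satisfy $f(S_a)>f(C)/16$. Then some job lies in at least $N/L$ of them.
\end{lemma}
\begin{proof}
Let $k\ge1$ be the largest number of these sets that share a job, and let $\ell=\lceil5\sqrt{Nk}\rceil\le6\sqrt{Nk}$. Let each index $a\in[N]$ choose three bins from $[\ell]$, independently and uniformly. For $s\le k$, the probability that some $s$ indices have all their choices inside some $s$ bins is at most
\[
\binom Ns\binom \ell s\Big(\frac s\ell\Big)^{3s}\le\Big(\frac{e^2Ns}{\ell^2}\Big)^s<0.3^s .
\]
These bounds sum to less than $1$. So by Hall's theorem we can fix the choices so that any $k$ or fewer indices can be matched to distinct bins of their own choosing.

For each job $j$, fix such a matching for $\{a:j\in S_a\}$. Let $S_{a,b}$ be the set of jobs in $S_a$ whose matching sends $a$ to $b$. Each $S_a$ is the union of at most three such sets, so one of them has load more than $f(C)/48$. For a fixed bin $b$, the sets $S_{a,b}$ are pairwise disjoint. Averaging over the bins, $C$ has at least $N/\ell$ disjoint subsets of load more than $f(C)/48$. As $2^6>48$, this forces $N/\ell<K^6$. Hence $N/k<36K^{12}$.
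\end{proof}

By LP duality, Lemma~\ref{lem:KR} gives weights on the jobs of $C$ under which every light subset is cheap. We will not compute these weights directly. Instead we learn them from counterexamples by iterative reweighting, as in \cite{BG95}.

\begin{lemma}\label{lem:reweight}
Let $f$ be $K$-exhaustive, and give each job of $C$ weight $1$. An \emph{update} takes a set $S\subseteq C$ that has $f(S)>f(C)/16$ and carries at most a $1/(2L)$ fraction of the total weight, and doubles the weights in $S$. There can be at most $6L\ln n$ updates.
\end{lemma}
\begin{proof}
After $N$ updates the total weight is at most $ne^{N/(2L)}$. By Lemma~\ref{lem:KR}, some job has weight at least $2^{N/L}$. The claim follows since $\ln2-1/2>1/6$.
\end{proof}

\subsection{Set Cover and Label Cover}
Our reductions start from two known results.

\begin{lemma}[\cite{Tre01}]\label{lem:setcover}
For every large enough constant $B$, Set Cover with sets of size at most $B$ is $\mathsf{NP}$-hard to approximate within $\ln B-O(\ln\ln B)$.
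\end{lemma}

A \emph{label cover} instance consists of a bipartite graph $(U,V,E)$ and a map $\pi_e:\mathbb{Z}_h\to\mathbb{Z}_h$ for each edge. A labeling $\sigma:U\cup V\to\mathbb{Z}_h$ satisfies the edge $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$.

\begin{lemma}[\cite{ALM98,Raz95}]\label{lem:labelcover}
For every $\eta>0$ there are $h$ and $D$ such that the following is $\mathsf{NP}$-hard. Given a label cover instance with $h$ labels on a $D$-regular graph, distinguish whether some labeling satisfies all edges, or every labeling satisfies at most an $\eta$ fraction of them.
\end{lemma}

\section{Rounding the Configuration LP}
We first set up the LP and explain the ideas behind the rounding. We then prove a covering lemma, use it to carry out one phase of the algorithm, and combine the phases to prove Theorem~\ref{thm:main}.

\medskip
{\bf Configuration LP.}
Fix a vector $t=(t_1,\dots,t_m)$ of budgets, which is our guess for the sorted optimal load vector. We call its indices \emph{slots}. A \emph{configuration} $c=(i,s,C)$ consists of a machine $i$, a slot $s$ and a set $C\subseteq J_i$. A \emph{part} of $c$ is a configuration $(i,s,S)$ with $S\subseteq C$. We refer to both machines and slots as \emph{groups}, so each configuration belongs to exactly two groups. An \emph{$(A,\theta)$-cover} of $U\subseteq J$ is a list of configurations with values $x_c\geq0$ such that
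\begin{subequations}
\begin{align}
\sum_{c:\,j\in C}x_c&\ge1&&\text{for each job } j\in U,\\
\sum_{c\in g}x_c&\le A&&\text{for each group } g,\\
f_i(C)&\le\theta t_s&&\text{for each listed } c=(i,s,C).
\end{align}
\end{subequations}
The configuration LP for $t$ asks for a $(1,1)$-cover of $J$, and its value is $\phi(t)$. If all budgets are equal, we may pair machine $i$ with slot $i$, and this is the usual configuration LP for makespan. We will prove the following.

\begin{theorem}\label{thm:round}
Let every $f_i$ be $K$-exhaustive. Given an $(A,\theta)$-cover of $J$ with $A\ge1$, we can find in polynomial time an assignment with $\phi(\load)=O(A\theta\log K)\cdot\phi(t)$, simultaneously for all outer norms $\phi$.
\end{theorem}

{\bf The main idea.}
Suppose that each machine samples $r$ configurations from the LP solution. A job stays uncovered with probability at most $e^{-r}$. So for $r=O(\log K)$, a typical configuration keeps only a $K^{-O(1)}$ fraction of its weight. Under the weights of Lemma~\ref{lem:reweight}, what it keeps is cheaper by a large constant factor. We could then repeat on the leftover jobs, and the costs would form a geometric series.

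The difficulty is that this must work for every machine, and a union bound over the machines brings back a logarithmic factor. Discrepancy arguments avoid union bounds, but they have two requirements that fail here.

First, each variable must have bounded total influence on the constraints. A job that is negligible in one configuration can be important in another, so a single large configuration may decide the fate of many machines. We fix this by splitting the LP value of each job at the median of its weights. We try to cover the job using only the configurations in which it is \emph{heavy}. If that fails, we pass it to the next phase using only the configurations in which it is \emph{light}. A configuration then influences the others by at most a constant times its own weight.

Second, the constraints should be linear, and the uncovered weight is not. We handle this by a Beck--Fiala \cite{BF81} type walk that keeps a quadratic potential under control for each constraint.

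\subsection{A Covering Lemma}
The potential below trades the squared error against the remaining variance, an idea from algorithmic discrepancy \cite{LRR17,Ban19,BLV22}. We balance the second-order terms as in Blackwell's approachability theorem \cite{Bla56}. The feature we need is that the bound does not depend on the number of rows.

\begin{lemma}\label{lem:cover}
Let $\mathcal P$ be a list of subsets of $U$, with values $x_P\ge0$ such that $\sum_{P\ni j}x_P\ge1$ for all $j\in U$. Suppose that each set belongs to two groups, and that each group has total value at most $A$. Let $a_v\in\R^U_{\ge0}$ be vectors, called \emph{rows}, such that $\sum_va_v(P)\le\Delta$ for every $P\in\mathcal P$. For any $\alpha\ge1$, we can select sets from $\mathcal P$ in polynomial time so that
\begin{enumerate}
\item[(i)] at most $\alpha A+8$ sets are selected from each group, and
\item[(ii)] for every row $v$, the uncovered jobs have $a_v$-weight at most $(16a_v(U)+12\Delta)/\alpha$.
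\end{enumerate}
\end{lemma}
\begin{proof}
Let $N=|\mathcal P|$. We start at $y_P=\min(1,\alpha x_P)$, walk to a point of $\{0,1\}^{\mathcal P}$, and select the sets at $1$. A coordinate that reaches $0$ or $1$ never moves again. Let $F$ be the current set of fractional coordinates, and write $y(j)=\sum_{P\ni j}y_P$.

A job in a set that starts at $1$ will be covered, so we discard it. For every other job, the initial value $d_j$ of $y(j)$ is at least $\alpha$. Define
\[
\Phi_v(y)=\sum_j\frac{a_v(j)}{d_j^2}\Big[(y(j)-d_j)^2+4\sum_{P\ni j}y_P(1-y_P)\Big].
\]
Initially $\Phi_v\le4a_v(U)/\alpha$. The function $\Phi_v$ is quadratic, and its second-order term in direction $\delta$ is
\[
Q_v(\delta)=\sum_j\frac{a_v(j)}{d_j^2}\Big[\delta(j)^2-4\sum_{P\ni j}\delta_P^2\Big].
\]
Call a row \emph{active} if $\sum_{P\in F}a_v(P)>4\Delta$. Call a group \emph{active} if it has more than $8$ sets in $F$. There are at most $|F|/4$ active rows and at most $|F|/4$ active groups. Once inactive, a row or group stays inactive. Let $Z_v$ be the total change in $\Phi_v$ over the steps so far in which $v$ was active, and let $Z_v^+=\max(Z_v,0)$.

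\smallskip
\emph{Choosing a step.} We look for a unit vector $\delta\in\R^F$ such that
\begin{enumerate}
\item[(a)] $\delta$ is orthogonal to $\nabla\Phi_v(y)$ for each active row, and sums to zero on each active group;
\item[(b)] $\sum_{v\text{ active}}Z_v^+Q_v(\delta)\le0$.
\end{enumerate}
Condition (a) defines a subspace of dimension at least $|F|/2$. The form in (b) has matrix $H-4\,\mathrm{diag}(H)$, where $H$ is positive semidefinite. Delete the zero rows and columns of $H$, and rescale the coordinates so that $H$ has unit diagonal. Its trace is then at most $|F|$, so at most $|F|/4$ of its eigenvalues exceed $4$. Thus (b) holds on a subspace of dimension at least $3|F|/4$, and $\delta$ exists.

Choose the sign of $\delta$ so that $\langle\delta,y-\frac12\mathbf1\rangle\ge0$. Move to $y+\eta\delta$, where $\eta\le1/(2N^2)$ is as large as possible subject to staying in $[0,1]^{\mathcal P}$. This increases $\|y-\frac12\mathbf1\|_2^2$ by at least $\eta^2$, so $\sum\eta^2\le N/4$ over the whole walk. Each step has full length or fixes a coordinate. Hence there are at most $N^5+N$ steps.\footnote{A suitable direction can be found by symmetric Gaussian elimination on the subspace in (a). The estimates below have enough slack to allow rounding $y$ to polynomially many bits after each step.}

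\smallskip
\emph{The potentials stay small.} By (a), a step changes $Z_v$ by exactly $\eta^2Q_v(\delta)$ for each active row. Let $n_j\geq1$ be the number of sets containing $j$. The bracket in $Q_v$ has absolute value at most $4n_j$, so
\[
\sum_v|Q_v(\delta)|\le\frac4{\alpha}\sum_{v,j}a_v(j)\,n_j\le\frac{4N\Delta}{\alpha}.
\]
We now use $((Z+b)^+)^2\le(Z^++b)^2$ together with (b). They show that a step increases $\sum_v(Z_v^+)^2$ by at most $\eta^4(4N\Delta/\alpha)^2$. Over the whole walk, this adds up to at most
\[
\frac1{4N^4}\cdot\frac N4\cdot\Big(\frac{4N\Delta}{\alpha}\Big)^2\le\Big(\frac\Delta\alpha\Big)^2 .
\]
So $Z_v\le\Delta/\alpha$ at all times.

\smallskip
\emph{The final solution.} The sum of $y$ over a group starts at no more than $\alpha A$. It is unchanged while the group is active, and grows by at most $8$ afterwards. This gives (i).

For (ii), consider the first moment at which row $v$ is inactive. At that moment $\Phi_v\le(4a_v(U)+\Delta)/\alpha$. Each job with $y(j)\le d_j/2$ contributes at least $a_v(j)/4$ to $\Phi_v$, and all terms are nonnegative. So these jobs have weight at most $(16a_v(U)+4\Delta)/\alpha$. Any other job that ends up uncovered has $y(j)>\alpha/2$ and lies in no set at $1$. It therefore lies in more than $\alpha/2$ sets of $F$. Since $\sum_{P\in F}a_v(P)\le4\Delta$, such jobs have weight at most $8\Delta/\alpha$.
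\end{proof}

\subsection{One Phase}
We use the following simple packing fact. Items of size at most $\mu$ and total size $Y$ can be split into at most $1+2Y/\mu$ parts of size at most $\mu$. Indeed, if we fill the parts greedily, any two consecutive parts have total size more than $\mu$.

\begin{lemma}\label{lem:phase}
Given an $(A,\theta)$-cover of $U$ with $A\ge1$, we can find in polynomial time
\begin{enumerate}
\item[(i)] a collection of \emph{selected} parts of its configurations, with $O(A\log K)$ in each group, and
\item[(ii)] a $(6A,\theta/16)$-cover of the jobs that lie in no selected part.
\end{enumerate}
The new cover replaces each old configuration by pairwise disjoint parts of it.
\end{lemma}
\begin{proof}
We may assume that $0<x_c\le1$ and $\emptyset\ne C\subseteq U$ for every configuration. Each configuration $c$ keeps its own weights on $C$, as in Lemma~\ref{lem:reweight}. Let $w_c$ be these weights, scaled so that $w_c(C)=1$. Let $\epsilon=2^{-r}$ be the largest power of two that is at most $1/(2L)$, so that $r=O(\log K)$.

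\smallskip
\emph{Splitting at the median.} For each job $j$, list the configurations containing it in decreasing order of $w_c(j)$. Take the shortest prefix of value at least $1/2$, and the shortest suffix of value at least $1/2$. Each has value at most $3/2$. Put $j$ in $C^+$ if $c$ is in the prefix, and in $C^-$ if $c$ is in the suffix. Let $z_j$ be the weight of $j$ in the last configuration of the prefix. As the whole list has value at least $1$, the suffix does not start before this configuration. Hence
\begin{equation}\label{eq:median}
z_j\le w_c(j)\ \text{ for } j\in C^+,\qquad\qquad w_c(j)\le z_j\ \text{ for } j\in C^- .
\end{equation}
For each group $g$, define a row $a_g$ by
\[
a_g(X)=\sum_{c\in g}x_c\big(z(C^+\cap X)+w_c(C^-\cap X)\big).
\]
By \eqref{eq:median}, and since each configuration is in two groups,
\begin{equation}\label{eq:rows}
a_g(U)\le2A\qquad\text{and}\qquad\sum_ga_g(j)\le2\Big(\frac32+\frac32\Big)z_j=6z_j .
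\end{equation}

\emph{Halving.} We run stages $k=0,1,\dots,r$. Let $U_k$ be the set of jobs that are uncovered at the start of stage $k$, and let $\mu=2^{-k}$. We maintain the invariant that $a_g(U_k)\le2A\mu$ for all $g$. For $k=0$ it holds by \eqref{eq:rows}.

Call a job of $U_k$ \emph{large} if $z_j>\mu$, and \emph{small} otherwise. Split each set $C^+\cap U_k$ into parts, by making each large job a part of its own and packing the small jobs into parts of $z$-size at most $\mu$. This creates at most $1+2z(C^+\cap U_k)/\mu$ parts. Give each of them the value $2x_c$. Then every job of $U_k$ is covered to extent at least $1$. The total value in group $g$ is at most $2A+4a_g(U_k)/\mu\le10A$.

Apply Lemma~\ref{lem:cover} to these parts with $\alpha=104$ and two kinds of rows. For each group $g$, we use $a_g$ restricted to the small jobs. For each large job, we use a row with weight $6\mu$ on that job and zero elsewhere. By \eqref{eq:rows} we can take $\Delta=6\mu$. The lemma selects $O(A)$ parts in each group.

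In the row of a large job, the uncovered weight is at most $28\cdot6\mu/104<6\mu$. So every large job is covered. In the row of a group, the uncovered weight is at most $(32A\mu+72\mu)/104\le A\mu$. This is the invariant for $k+1$. Over all the stages, we select $O(A\log K)$ parts in each group.

\smallskip
\emph{The new cover.} Let $U'$ be the set of jobs left after stage $r$. Then $a_g(U')\le A\epsilon$ for all $g$, and $z_j\le\epsilon$ for all $j\in U'$. By \eqref{eq:median}, every job of $C^-\cap U'$ has $w_c(j)\le\epsilon$. So we can split $C^-\cap U'$ into at most $1+2w_c(C^-\cap U')/\epsilon$ parts of $w_c$-weight at most $\epsilon$. Give each of them the value $2x_c$. Every job of $U'$ is covered to extent at least $1$. The total value in group $g$ is at most $2A+4a_g(U')/\epsilon\le6A$.

If every new part $(i,s,S)$ of every configuration $(i,s,C)$ has $f_i(S)\le f_i(C)/16$, we are done. Otherwise, a violating set $S$ is a valid update for the weights of its configuration. We perform this update, discard the selections made in this phase, and start the phase again. By Lemma~\ref{lem:reweight}, each configuration causes at most $6L\ln n$ restarts. This is polynomial, as $K\le n+1$.
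\end{proof}

\subsection{Combining the Phases}
\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Lemma~\ref{lem:phase} for $\lceil\log_{16}n\rceil$ phases. Phase $k=0,1,\dots$ starts with a $(6^kA,16^{-k}\theta)$-cover. Its configurations are disjoint parts of the original ones, so their number is at most $n$ times the original number.

View the parts selected in phase $k$ as the edges of a bipartite multigraph between machines and slots. Its maximum degree is $O(6^kA\log K)$. By K\H{o}nig's theorem, it is a union of that many matchings. The loads of the parts in one matching form a vector that is dominated by a permutation of $16^{-k}\theta t$.

Assign each covered job to the machine of one selected part that contains it. By subadditivity and the triangle inequality, the resulting load vector has norm at most
\[
\sum_{k\ge0}O(6^kA\log K)\cdot16^{-k}\theta\,\phi(t)=O(A\theta\log K)\cdot\phi(t).
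\]
Each job $j$ that remains lies in a configuration $(i,s,C)$ of the last cover, and so $f_i(\{j\})\le\theta t_s/n$. We assign $j$ to $i$. These jobs add at most $\theta\phi(t)$ in total.
\end{proof}

It remains to guess $t$ and solve the LP. Both steps follow standard lines \cite{CS19,IS21,DLR23}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on the integrality gap is Theorem~\ref{thm:round} with $A=\theta=1$.

Let $o_1\ge\dots\ge o_m$ be the optimal loads, and let $\tau=\max_j\min_{i:j\in J_i}f_i(\{j\})$. Assigning each job to its cheapest machine costs at most $n\tau\phi(e_1)$. So $\tau\le o_1\le n\tau$, and we may assume $\tau>0$. For $2^a\le s<2^{a+1}$, let $t_s$ be $\max(o_{2^a},o_1/m)$ rounded up to $\tau$ times a power of two. Then $o_s\le t_s\le2(o_{\lceil s/2\rceil}+o_1/m)$, which gives $\phi(t)\le6\,\OPT$. The vector $t$ is determined by a monotone sequence of length $O(\log 2m)$ over $O(\log 2nm)$ values. So we can try all the candidates in polynomial time.

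For the right $t$, the optimal assignment gives an integral $(1,1)$-cover with one configuration in each group. Run the ellipsoid method on the system
\[
y,z\ge0,\qquad\sum_gy_g=1,\qquad z(J)\ge2\gamma,\qquad z(C)\le y_i+y_s\ \text{ whenever } f_i(C)\le\gamma t_s .
\]
Suppose that $(y,z)$ satisfies the first three conditions. Summing over the integral cover shows that one of its configurations has $z(C)>\gamma(y_i+y_s)$. The oracle for $f_i$, with prices $z$ and budget $t_s$, then returns a violated constraint. So we obtain polynomially many configurations whose constraints make the system infeasible. By LP duality, they support a $(2\gamma,\gamma)$-cover, which we can compute. Theorem~\ref{thm:round} turns it into an assignment of value $O(\gamma^2\log K)\cdot\OPT$.

We skip any guess for which the oracles fail to separate, and return the best assignment found. If $K$ is not known, we try all its values and abandon any run that exceeds the bound on restarts.
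\end{proof}

\subsection{Applications}
Let $g$ be concave and nondecreasing, with $g(0)=0$ and $g(Kx)\ge2g(x)$ for all $x\ge0$. By Jensen's inequality,
\begin{equation}\label{eq:concave}
g(x_1+\dots+x_K)\ \ge\ 2g\Big(\frac{x_1+\dots+x_K}{K}\Big)\ \ge\ \frac2K\sum_ag(x_a).
\end{equation}
Hence any sum or integral of such functions of additive loads is $K$-exhaustive.

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
(i) If $u_1,\dots,u_K\ge0$ have norm at least $1$, then $\psi(\sum_au_a)\ge\mathbb{E}\,\psi(\sum_a\pm u_a)\ge K^{1/q}/\kappa$. So $K(\psi)\le\lceil(2\kappa)^q\rceil$. Deng, Li and Rabani \cite{DLR23} give a PTAS for finding a set of minimum symmetric norm among those of at least a given price. With a binary search on the price, this is a $2$-oracle.

(ii) and (iii). Batch costs are $\lceil2^q\rceil$-exhaustive by \eqref{eq:concave}. With setup times, disjoint sets satisfy $\sum_af(S_a)\le Bf(\bigcup_aS_a)$, so $K=2B$ suffices. For the oracle, discard the jobs that exceed the budget on their own. Round the prices down to multiples of $\max_jz_j/(2n)$. A knapsack dynamic program, first within each class and then across the classes, finds the least load for each total rounded price. This is a $2$-oracle.

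(iv) Rescale the coordinates so that the unit vectors have norm $1$. Then $\|u\|_1/d\le\psi(u)\le\|u\|_1$, and so $K(\psi)\le2d$. For the oracle, guess each coordinate of the total size of the best set within a factor of $2$. There are polynomially many guesses for fixed $d$. For each guess of norm at most $2t$, we approximately solve a $d$-dimensional knapsack problem \cite{FC84}.
\end{proof}

\section{Reductions from Set Cover and Label Cover}
We now prove Theorems~\ref{thm:hard} and~\ref{thm:ordered}.

\medskip
{\bf Overview.}
If $K$ is large, a machine can take many jobs for little more than the price of one. It then behaves like a set in Set Cover, which immediately gives hardness for the total load. For makespan, we superimpose several shifted copies of a set system, so that a good cover spreads evenly over the machines. Permuted copies were used for setup times in \cite{JMM19}. To handle a fixed norm, the number of copies must be constant. For this we use the set system of Lund and Yannakakis \cite{LY94}, with labels shifted cyclically as in \cite{ABP23}.

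\subsection{The Tight Bounds}
\begin{proof}[Proof of Theorem~\ref{thm:hard}(i) and (ii)]
(i) Let $B=K(\psi)-1$. There are nonnegative vectors $u_1,\dots,u_B$, each of norm at least $1$, whose sum has norm less than $2$. We may take them to be rational. Given a Set Cover instance with sets of size at most $B$, create a job for each element and a machine for each set. A machine may take only the elements of its set, and their sizes on it are distinct members of the list $u_1,\dots,u_B$. Every machine that is used has load in $[1,2)$. So a $\rho$ approximation for the total load gives a $2\rho$ approximation for Set Cover, and Lemma~\ref{lem:setcover} applies.

(ii) Let $q=\lfloor\log_2K\rfloor$, and take a Set Cover instance with sets $T_0,\dots,T_{m-1}$ of size at most $2^q$. The job classes $E_0,\dots,E_{m-1}$ are $m$ copies of the universe. Machine $i$ may take the copy of $T_{(i+s)\bmod m}$ in $E_s$, for each $s$. Its load is $\sum_s|S\cap E_s|^{1/q}$, so each class that it uses costs between $1$ and $2$. A cover by $k$ sets, used in every class, gives makespan at most $2k$. Conversely, in an assignment of makespan $Y$, some class is served by at most $Y$ machines, and these give a cover. Lemma~\ref{lem:setcover} applies again.
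\end{proof}

\subsection{A Bounded Number of Classes}
\begin{lemma}\label{lem:classes}
For every $b\ge1$ there are constants $h$ and $B$ such that the following is $\mathsf{NP}$-hard. We are given disjoint classes of elements $E_s$ for $s\in\mathbb{Z}_h$, and sets $S_{i,s}\subseteq E_s$ of size at most $B$ for $i\in[m]$. We must distinguish between two cases.
\begin{description}
\item[Completeness.] Each $i$ can pick one class $s(i)$ so that the sets $S_{i,s(i)}$ cover all the elements.
\item[Soundness.] For every $s$, any collection of at most $bm/h$ of the sets $S_{i,s}$ misses at least $m/(8h)$ elements of $E_s$.
\end{description}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:labelcover} with $\eta=1/(64b^2)$, and let $N=|U|=|V|$. Each class is a copy of the set of pairs $(e,X)$ with $e\in E$ and $X\subseteq\mathbb{Z}_h$. For $u\in U$, $v\in V$ and $a\in\mathbb{Z}_h$, let
\[
T_{u,a}=\{(e,X):e\ni u,\ \pi_e(a)\in X\},\qquad T_{v,a}=\{(e,X):e\ni v,\ a\notin X\}.
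\]
These sets have size at most $B=D2^h$. The indices $i$ are the $m=2Nh$ pairs $(w,a)$ with $w\in U\cup V$ and $a\in\mathbb{Z}_h$. We let $S_{(w,a),s}$ be the copy of $T_{w,a+s}$ in $E_s$. If $\sigma$ satisfies every edge, let $(w,a)$ pick the class $\sigma(w)-a$. Each class then receives all the sets $T_{w,\sigma(w)}$, and these cover it.

For soundness, a collection of at most $bm/h=2Nb$ sets in one class gives each vertex $w$ a list $\Lambda(w)$ of labels. Fewer than $N/2$ vertices have lists longer than $4b$. So for at least half of the edges, both lists have length at most $4b$. Suppose that such an edge $e=(u,v)$ has $\pi_e(\Lambda(u))\cap\Lambda(v)\ne\emptyset$. Then random labels from the lists satisfy it with probability at least $1/(16b^2)$. So at most $16b^2\eta|E|=|E|/4$ of these edges have this property. For each of the others, the element $(e,\Lambda(v))$ is uncovered. There are at least $|E|/4\ge m/(8h)$ of them.
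\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(iii)]
Take $b=2\rho$ in Lemma~\ref{lem:classes}, and suppose that $K(\psi)>B^h$. Then there are nonnegative vectors $u_\beta$, indexed by $\beta\in[B]^{\mathbb{Z}_h}$, that have norm at least $1$ and whose sum has norm less than $2$. The jobs are the elements, and machine $i$ may take those in $\bigcup_sS_{i,s}$. The $k$-th element of $S_{i,s}$ has size $\sum_{\beta:\beta_s=k}u_\beta$ on machine $i$.

A machine that takes jobs from only one class has load less than $2$. So the makespan is less than $2$ in the completeness case. If a machine takes jobs from $r$ classes, their total size dominates $ru_\beta$ for some $\beta$, and its load is at least $r$. In the soundness case, each of the $h$ classes uses more than $bm/h$ machines. So some machine has load more than $b=2\rho$.
\end{proof}

\subsection{Ordered Norms}
\begin{proof}[Proof of Theorem~\ref{thm:ordered}]
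Set $W(0)=0$ and interpolate $W$ linearly, so that it is concave. The load of a set $S$ on machine $i$ is
\begin{equation}\label{eq:layer}
f_i(S)=\int_0^\infty W\big(|\{j\in S:p_{ij}>u\}|\big)\,du .
\end{equation}

\emph{Algorithms.} If $W$ is bounded, the norm is within a constant factor of $\ell_\infty$. It then suffices to send each job to a machine on which it is smallest.

Suppose next that $W(Rk)\ge2W(k)$ for all integers $k\ge1$. For real $x\ge1$ we have $W(2Rx)\ge W(R\lceil x\rceil)\ge2W(x)$. For $x<1$, concavity gives $W(2Rx)\ge xW(2R)\ge2W(x)$. By \eqref{eq:concave} and \eqref{eq:layer}, the loads are $2R$-exhaustive. Theorem~\ref{thm:main}, with the oracle of \cite{DLR23}, gives an $O(\log2R)$ approximation.

\smallskip
\emph{Hardness.} In the remaining case $W$ is unbounded, and for every $R$ some $k$ has $W(Rk)<2W(k)$. Since $W$ is unbounded, these witnesses $k$ tend to infinity with $R$. A witness for $R$ is also a witness for all smaller values. So each $R$ has arbitrarily large witnesses.

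Take an instance from Lemma~\ref{lem:classes}, and fix integers $k_0<\dots<k_{h-1}$ with
\[
W(8hBk_s)<2W(k_s)\qquad\text{and}\qquad W(k_{s+1})\ge2W(k_s).
\]
These are constants that depend only on $b$ and the norm. Replace each element of $E_s$ by $8hk_s$ jobs. They have size $1/W(k_s)$ on each machine $i$ whose set $S_{i,s}$ contains the element, and are forbidden elsewhere.

In the completeness case, each machine takes at most $8hBk_s$ jobs, all from a single class $s$. So the makespan is less than $2$.

In the soundness case, call class $s$ \emph{heavy} on a machine that takes at least $k_s$ of its jobs. The machines on which $s$ is not heavy hold fewer than $mk_s$ of its jobs in total. If $s$ were heavy on at most $bm/h$ machines, these other machines would have to hold at least $8hk_s\cdot m/(8h)=mk_s$ of them. So every class is heavy on more than $bm/h$ machines, and some machine has more than $b$ heavy classes.

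On that machine, each heavy class $s$ makes the integrand in \eqref{eq:layer} at least $W(k_s)$ on the interval $[\frac1{2W(k_s)},\frac1{W(k_s)})$. These intervals are disjoint, so the load exceeds $b/2$. The gap is $b/4$, and $b$ was arbitrary.
\end{proof}

\section{Concluding Remarks}
For makespan with vector sizes, we have shown that $K(\psi)$ decides whether the ratio is bounded. It does not determine the ratio up to a constant factor, since $\ell_\infty$ on $\R^d$ has $K=d+1$ and admits an $O(\log d/\log\log d)$ approximation \cite{HS19}. It would be interesting to find the exact dependence for each norm. Another natural problem is to extend Theorem~\ref{thm:ordered} to all symmetric norms with scalar sizes. Such a classification would have to combine exhaustive loads with those, like top-$k$ norms, that become linear once the target makespan is fixed.

\end{document}
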